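\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{quest}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matH}{\mathbb{H}}

\title[Perfect circle-valued Morse functions by hand]{Perfect circle-valued Morse functions on hyperbolic 4-manifolds, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with no use of computers, of the theorem of Battista and Martelli that perfect circle-valued Morse functions exist on some compact and on some cusped hyperbolic 4-manifolds. The compact example comes from the Davis manifold, seen as a Euclidean 120-cell with opposite facets glued by translations. The function is a small perturbation of a linear one, and only one link has to be examined.
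\end{abstract}

\maketitle

\section*{Introduction}

After the work of Agol and Wise \cite{A, W} we know that finite-volume hyperbolic 3-manifolds virtually fiber over the circle. In dimension four the Euler characteristic is positive, so critical points are unavoidable, and the best one can hope for is to have as few of them as possible.

Let $M$ be a compact smooth manifold. A smooth map $f\colon M\to S^1$ is a \emph{circle-valued Morse function} if its critical points are non-degenerate and $f|_{\partial M}$ is a submersion. It is \emph{perfect} if the number of critical points is $|\chi(M)|$. This holds for instance if they all have index 2. For a cusped hyperbolic manifold these definitions are applied to the compact manifold obtained by truncating the cusps. The purpose of this paper is to give a simple proof of the following.

\begin{teo}[Battista -- Martelli \cite{BM}] \label{main:teo}
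Perfect circle-valued Morse functions exist on some closed hyperbolic 4-manifolds, and on some cusped hyperbolic 4-manifolds of finite volume.
\end{teo}

The compact case is the harder one. In \cite{BM} it is settled by assembling 32 right-angled 120-cells and applying the methods of Bestvina -- Brady \cite{BB} and Jankiewicz -- Norin -- Wise \cite{JNW}. A computer program then certifies that the ascending and descending links in all the 120-cells collapse to connected graphs. We are not aware of any other proof.

We use instead the Davis manifold $D$, which has a cell structure with a single 120-cell and a single vertex \cite{Da}. The main observation is that its facets are paired by \emph{Euclidean translations}, as in a translation surface. A linear function on the 120-cell therefore gives a cocycle on $D$, and by convexity all the topology is concentrated at the vertex. After adding a small cubic term, the ascending link there consists of four proper subcomplexes of icosahedra and some contractible pieces, joined by edges. The descending link is isomorphic to it, and nothing else needs to be checked.

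For the cusped case we keep the manifold $W$ of \cite{BM}, and replace the enumeration of its links with a remark on flag complexes with five vertices. Both examples are fed into one criterion, which asks only for the homotopy type of the links and is proved by stacking polytopes one at a time. Its output is a finite cyclic cover, which is enough for Theorem \ref{main:teo}. With a few more lines we get the following, which was noted in \cite{BM} up to finite covers.

\begin{teo} \label{Davis:teo}
The Davis manifold has a perfect circle-valued Morse function.
\end{teo}

No result of \cite{BM} is used. Besides basic PL topology and the standard descriptions of the polytopes and of $D$, the proof of Theorem \ref{main:teo} relies on three classical facts.
\begin{enumerate}
\item[(A)] A compact, connected, orientable, irreducible 3-manifold with non-empty boundary and free fundamental group is a handlebody \cite[Chapter 5]{He}.
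\item[(B)] Two Heegaard splittings of $S^3$ of the same genus are homeomorphic \cite{Wa}.
\item[(C)] In dimension 3, PL manifolds, homeomorphisms and framed links can be smoothed. Compact smooth 4-manifolds that are PL homeomorphic are diffeomorphic \cite{Ce, HM, Mu}.
\end{enumerate}

\subsection*{Summary of the paper}
The criterion is proved in Section \ref{construction:section}. We apply it to $W$ in Section \ref{W:subsection} and to $D$ in Section \ref{D:subsection}. Section \ref{related:section} records where the ideas come from and asks a question.

\section{The construction} \label{construction:section}

We work in the PL category \cite{RS}. A \emph{graph} is a finite non-empty complex of dimension at most 1, not necessarily connected.

\subsection{Balls and 2-handles}
We first recognise when gluing a ball is the same as attaching 2-handles.

\begin{lemma} \label{ball:lemma}
Let the boundary of a 4-ball $B$ be the union of two compact 3-manifolds $H, H'$ with $H\cap H'=\partial H=\partial H'$, each homotopy equivalent to a graph. Then gluing $B$ along $H$ to the boundary of a 4-manifold amounts to attaching some 2-handles.
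\end{lemma}
\begin{proof}
The second cohomology groups of $H$ and $H'$ vanish, so both are connected by Alexander duality. A sphere in the interior of $H$ bounds two balls in $\partial B=S^3$, and one of them misses the connected set $H'$. Hence $H$ is irreducible, and it is a handlebody by (A). The same holds for $H'$, so we have a Heegaard splitting of some genus $g$.

Write $H$ as a boundary connected sum of $g$ solid tori, and attach $g$ 2-handles to $H\times[0,1]$ along their cores in $H\times 1$. These cancel the 1-handles, so we get a ball $B_0$. The closure of $\partial B_0\setminus (H\times 0)$ is obtained from $H$ by surgery on the cores, and is again a handlebody. By (B) and coning, $(B,H)$ is homeomorphic to $(B_0,H\times 0)$. Finally, gluing $H\times[0,1]$ along $H\times 0$ does not change a 4-manifold.
\end{proof}

\subsection{Height functions}
Let $M=\matH^4/\Gamma$ be a closed hyperbolic manifold. Consider a $\Gamma$-invariant, locally finite, face-to-face tessellation of $\matH^4$ into compact simple polytopes, called \emph{tiles}. Suppose that every tile $T$ has a \emph{height} $h(T)\in\matZ$. A facet of $T$ is \emph{lower} or \emph{upper} if the tile on its other side has smaller or larger height than $T$. We say that $h$ is a \emph{height function} if:
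\begin{enumerate}
\item[(H1)] there is a non-zero homomorphism $\alpha\colon\Gamma\to\matZ$ with $h(\gamma T)=h(T)+\alpha(\gamma)$;
\item[(H2)] distinct tiles that intersect have distinct heights;
\item[(H3)] if $Q$ is a face of $T$, and $T$ is not the lowest (highest) tile containing $Q$, then $Q$ lies in a lower (upper) facet of $T$.
\end{enumerate}
Let $\partial_-T$ and $\partial_+T$ be the unions of the lower and of the upper facets. Since $T$ is simple, these are 3-manifolds meeting along their common boundary. Condition (H3) says that $T$ intersects the union of all the lower tiles precisely in $\partial_-T$, and that of all the higher tiles precisely in $\partial_+T$.

By the nerve lemma, $\partial_-T$ and $\partial_+T$ are homotopy equivalent to the nerves of the families of lower and upper facets. These nerves are the \emph{descending} and \emph{ascending links} of $T$.

\begin{teo} \label{criterion:teo}
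If there is a height function whose ascending and descending links are all homotopy equivalent to graphs, then a finite cyclic cover of $M$ has a perfect circle-valued Morse function.
\end{teo}
\begin{proof}
Tiles and heights descend to the infinite cyclic cover $N=\matH^4/\ker\alpha$, which has finitely many tiles of each height. By (H2) the tiles are embedded in $N$, and those of the same height are disjoint.

The union $N_{\leq 0}$ of the tiles of height $\leq 0$ is a 4-manifold. Indeed, near any point it is built from finitely many tiles in order of increasing height, and each $T$ is glued to the union of the previous ones along the codimension zero submanifold $\partial_-T$ of the two boundaries. In the same way $N_{>0}$ is a manifold. Let $F$ be their common boundary.

The difference in height between intersecting tiles is bounded, so $F$ is compact. Pick a deck transformation $\tau$ of $N$ that raises the heights by a number $k$ larger than this bound. The tiles with heights $1,\ldots,k$ form a cobordism $C$ between the disjoint 3-manifolds $F$ and $\tau F$. By gluing its ends via $\tau$ we get the finite cyclic cover $N/\langle\tau\rangle$ of $M$.

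Enlarge $C$ by gluing a collar $F\times[0,1]$ along $F\times 1=F$. The new cobordism $C'$ is homeomorphic to $C$. It is built from $F\times[0,1]$ by adding the tiles in order of increasing height, each $T$ being glued along $\partial_-T$. By Lemma \ref{ball:lemma},
\begin{equation} \label{handles:eqn}
C'\ \cong\ \big(F\times[0,1]\big)\ \cup\ \text{2-handles attached to the interior of } F\times 1,
\end{equation}
by a homeomorphism that fixes $F\times 0$.

Using (C), we smooth $F$, the attaching maps, and the gluing of the two ends. We get a smooth manifold with a circle-valued Morse function that has one critical point of index 2 for each handle, and no others. This manifold is PL homeomorphic, and hence diffeomorphic, to $N/\langle\tau\rangle$.
\end{proof}

\subsubsection{The cusped case}
Now let $M$ be cusped, and let the tiles be the copies of a finite-volume right-angled polytope under its reflection group. Height functions and links are defined as above. The cross-section of a tile at an ideal vertex is a cube. Two facets incident to that vertex are \emph{opposite} if they give opposite faces of the cube.

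\begin{prop} \label{cusped:prop}
Theorem \ref{criterion:teo} holds in this setting, provided that at every ideal vertex of every tile some lower facet is opposite to an upper facet.
\end{prop}
\begin{proof}
Truncate the cusps. Every tile $T$ becomes combinatorially a compact simple polytope, whose boundary consists of $\partial_-T$, $\partial_+T$, and some disjoint cubes. Each cube meets $\partial_-T$ in its bottom face and some side faces, and meets $\partial_+T$ in its top face and the other side faces. Both intersections are discs. Adding the cubes to $\partial_+T$ therefore does not change its homotopy type, and Lemma \ref{ball:lemma} applies with $H=\partial_-T$.

The tessellation is a product near $\partial N$, so $F$ is now a compact properly embedded 3-manifold, and we get \eqref{handles:eqn} as before. Consider the lateral boundary
$$U=\big(\partial F\times[0,1]\big)\cup (C\cap\partial N)$$
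of $C'$. It is built from $\partial F\times[0,1]$ by gluing cubes one at a time along discs. Hence $U$ is a collar of $\partial F\times 0$ in the closure of $\partial C'\setminus(F\times 0)$. By the uniqueness of collars, we may suppose that the homeomorphism \eqref{handles:eqn} sends $U$ to $\partial F\times[0,1]$. We conclude as above, with a Morse function that restricts on $\partial F\times[0,1]$ to the projection onto the second factor.
\end{proof}

\section{The manifolds} \label{manifolds:section}

\subsection{A cusped example} \label{W:subsection}
We use the finite-volume right-angled polytope $P_4\subset\matH^4$, which is dual to the rectified 4-simplex \cite{PV, RT}. Its ten facets are indexed by the 2-element subsets of $\matZ_5$, and two facets are adjacent when their indices intersect. Pairwise adjacent facets have a common point. There is one ideal vertex for each $m\in\matZ_5$. It is incident to the six facets whose index does not contain $m$, and there disjoint indices give opposite facets. We list the facets as
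$$A_m=\{m-1,m+1\},\qquad B_m=\{m-2,m+2\},\qquad m=0,\ldots,4.$$
Note that $A_m$ and $B_m$ are opposite at the $m$-th ideal vertex.

Let $G$ be the reflection group of $P_4$. We make it act on $\matR^5$ by sending the reflections in $A_m$ and $B_m$ to the reflections in the hyperplanes $x_m=\frac12$ and $x_m=-\frac12$. This is well defined because adjacent facets have distinct subscripts. The elements that act as translations form a subgroup $\Gamma$ of index 32. It is torsion-free: a non-trivial element of finite order in $G$ is conjugate to a product of reflections in pairwise adjacent facets, and so has non-trivial linear part. The quotient $W=\matH^4/\Gamma$ is the manifold with this name in \cite{BM}. We set
$$h(gP_4)=\ell(g\cdot 0),\qquad \text{where}\quad \ell(x)=\sum_{m=0}^4 2^mx_m.$$

\begin{prop} \label{W:prop}
A finite cover of $W$ has a perfect circle-valued Morse function.
\end{prop}
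\begin{proof}
Condition (H1) holds since $\Gamma$ acts through the translations in $2\matZ^5$. When we leave a tile $gP_4$ through its facet $A_m$ or $B_m$, the point $g\cdot 0$ moves by $\pm e_m$, with opposite signs in the two cases. So one of these facets is lower and the other is upper, as Proposition \ref{cusped:prop} requires.

Let $Q$ be a face of a tile $T$, and let $S$ be the set of subscripts of the facets of $T$ that contain $Q$. The tiles containing $Q$ correspond to the subsets $S'\subset S$ and have heights $h(T)+\sum_{m\in S'}\epsilon_m2^m$, where $\epsilon_m=-1$ for a lower facet and $\epsilon_m=1$ for an upper one. This gives (H2) and (H3).

Every ascending or descending link is a flag complex with five vertices, and any flag complex with at most five vertices is homotopy equivalent to a graph. Indeed, if some vertex has four neighbours the complex is a cone. If not, we build it one vertex at a time. At each step we cone off a flag complex with at most three vertices. Its components are contractible, so up to homotopy we are adding a vertex and some edges.
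\end{proof}

\subsection{A compact example} \label{D:subsection}
The Davis manifold $D=\matH^4/\Gamma$ is obtained from the regular hyperbolic 120-cell $P$ with dihedral angle $2\pi/5$ by gluing each facet to the opposite one, via the hyperbolic translation along their common axis. It has one vertex, whose link $L$ is the boundary of a 600-cell, and $\chi(D)=26$, see \cite{Da, RTD}. In particular $L$ is a flag complex with 120 vertices, and the link of each is an icosahedron.

In the Klein model centred at the centre of $P$, the polytope $P$ is a regular Euclidean 120-cell. The gluing of two opposite facets agrees with the reflection in the hyperplane halfway between them, and hence with a Euclidean translation. So every oriented edge of $D$ has a well-defined \emph{vector} in $\matR^4$.

\subsubsection{The edge vectors}
Set $\varphi=\frac{1+\sqrt5}2$ and $\psi=\varphi^{-1}$. The edges of $P$ are orthogonal to mirrors of its symmetry group, so up to similarity their vectors form the root system $R$ of type $H_4$. We take $R$ to be the set of the 120 vectors $v=(v_0,v_1,v_2,v_3)$ obtained from
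$$(2,2,0,0),\qquad(\varphi^2,\psi,\psi,\psi),\qquad(\psi^2,\varphi,\varphi,\varphi),\qquad(-\sqrt5,1,1,1)$$
by permuting the coordinates and changing an even number of signs \cite{Cox}.\footnote{The more familiar list consists of the even permutations of $(\pm2,0,0,0)$, $(\pm1,\pm1,\pm1,\pm1)$, $(\pm\varphi,\pm1,\pm\psi,0)$. It is carried to ours by $x\mapsto(x_0+x_1,\,x_0-x_1,\,x_2+x_3,\,x_2-x_3)$.} They have squared norm 8. Those with $v_0\geq0$ are distributed as follows.
$$\begin{array}{c|cccccccc}
v_0 & 0 & \psi^2 & \psi & 1 & \varphi & 2 & \sqrt5 & \varphi^2\\ \hline
\text{number of vectors} & 12 & 4 & 12 & 12 & 12 & 6 & 4 & 4
\end{array}$$

The 120 vertices of $L$ are the oriented edges of $D$. Every element of $R$ is the vector of one of them, so we can identify the vertex set of $L$ with $R$. Two adjacent vertices of $L$ are the sides issuing from a corner of a regular pentagon, so their vectors form an angle $3\pi/5$. Each vector of $R$ forms this angle with exactly 12 others \cite{Cox}, and has 12 neighbours in $L$. Therefore
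\begin{equation} \label{adjacent:eqn}
u,v\in R\ \text{ are adjacent in } L\quad\Longleftrightarrow\quad\langle u,v\rangle=8\cos\tfrac{3\pi}5=-4\psi.
\end{equation}
A vector $v\in R$ is \emph{horizontal} if $v_0=0$. Horizontal vectors have integer coordinates, so by \eqref{adjacent:eqn} \emph{no two of them are adjacent}. Equivalently, the horizontal edges of $P$ are pairwise disjoint.

\subsubsection{The height function}
A cellular 1-cocycle on $D$ is an odd function $s\colon R\to\matR$ whose sum along the boundary of every pentagon of $P$ is zero. The five vectors of such a boundary are equally spaced on a circle centred at the origin. On that circle a homogeneous polynomial of degree 1 or 3 is a trigonometric polynomial with frequencies 1 and 3 only, so its five values sum to zero. Hence \emph{all linear and cubic forms are cocycles}.

We use the cubic form $q(v)=v_1(v_2^2-v_3^2)+v_2v_3^2$. For $a,b,c\in\{\pm2\}$ we have
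\begin{equation} \label{q:eqn}
q(0,a,b,0)=4a,\qquad q(0,a,0,c)=-4a,\qquad q(0,0,b,c)=4b,
\end{equation}
so $q$ vanishes on no horizontal vector. For small $\varepsilon>0$ the cocycle $s(v)=v_0+\varepsilon q(v)$ is nowhere zero, and
\begin{equation} \label{sign:eqn}
s(v)>0\quad\Longleftrightarrow\quad v_0>0,\ \text{ or }\ v_0=0 \text{ and } q(v)>0.
\end{equation}
After adding a small generic linear form to $s$, its primitive takes distinct values on the vertices of $P$. These are open conditions, and the space of cocycles is defined over $\mathbb Q$. By approximating and rescaling we may thus suppose that $s$ is also integral.

The copies of $P$ tessellate the universal cover $\matH^4$. Let $h$ be an integral primitive of $s$ on the vertices of this tessellation. Our tiles are the cells of the dual tessellation: there is one around each vertex, and it is a 120-cell because it is dual to $L$. We give each tile the height $h$ of its centre.

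\begin{prop} \label{height:prop}
This is a height function.
\end{prop}
\begin{proof}
Condition (H1) holds since $s\neq0$ and $\Gamma$ is transitive on the vertices. The tiles containing a given face are centred at the vertices of a face $E$ of a copy of $P$, and this gives (H2).

For (H3) we must show that only one vertex of $E$ has no lower neighbour in $E$. Since $E$ is convex, at a vertex where the coordinate $x_0$ is not minimal on $E$ there is an edge of $E$ along which $x_0$ decreases. By \eqref{sign:eqn} the height decreases along it too. The points where $x_0$ is minimal form a face whose edges are all horizontal, hence a vertex or a single edge. In the second case one endpoint is lower than the other. The argument for the highest vertex is symmetric.
\end{proof}

\subsubsection{The ascending link}
The ascending link of every tile is the full subcomplex $L^+\subset L$ spanned by the vectors with $s(v)>0$. The map $v\mapsto-v$ is an isomorphism between $L^+$ and the descending link.

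\begin{prop} \label{link:prop}
The complex $L^+$ is homotopy equivalent to a graph.
\end{prop}
\begin{proof}
Let $K\supset L^+$ be the full subcomplex of $L$ spanned by the vectors with $v_0\geq0$. We describe $K$ in three steps.

\smallskip
\emph{(i) The 48 vectors with $v_0\in\{0,\psi,1,\varphi\}$ are the vertices of four disjoint icosahedra.} The vector $-(\varphi^2,\psi,\psi,\psi)$ has scalar product $-4\psi$ with each of
$$(0,0,2,2),\qquad(\psi,\varphi^2,-\psi,-\psi),\qquad(1,-\sqrt5,1,1),\qquad(\varphi,\psi^2,-\varphi,-\varphi).$$
By permuting the last three coordinates we get all its 12 neighbours. By then changing an even number of signs in these coordinates we get all the 48 vectors. These are therefore covered by the links $I_1,\ldots,I_4$ of the four vectors with $v_0=-\varphi^2$. The links are disjoint because $48=4\cdot12$.

\smallskip
\emph{(ii) A simplex of $K$ of dimension $\geq2$ with a vertex $v$ in $I_j$ is contained in $I_j$.} Let $p$ be the vertex whose link is $I_j$. In the icosahedral link of $v$, the vertex $p$ is surrounded by the five neighbours $u_1,\ldots,u_5$ of $v$ in $I_j$. Let $\sigma$ be minus the reflection in $v^\perp$. This involution preserves $R$ and fixes $v$. By \eqref{adjacent:eqn} it acts on the link of $v$, and
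$$\sigma(u_i)=-u_i-\psi v.$$
The vectors $u_i$ and $v$ lie in $K$ and are not both horizontal, so $\sigma(u_i)\notin K$. In particular $p$ is adjacent to no $\sigma(u_i)$, and hence $\sigma(p)$ is adjacent to no $u_i$. This forces $\sigma(p)$ to be the vertex opposite to $p$ in the link of $v$, and the remaining five vertices of that link are the $\sigma(u_i)$. So the only neighbour of $v$ in $K$ outside $I_j$ is $\sigma(p)$, and the edge joining them lies in no triangle of $K$.

\smallskip
\emph{(iii) The other vertices of $K$ span a complex $J$ with contractible components.} Those with $v_0=\psi^2$ are the four vectors $(\psi^2,\pm\varphi,\pm\varphi,\pm\varphi)$ with an even number of minus signs. Their mutual scalar products are $\psi^4-\varphi^2=-4\psi$, so they span a tetrahedron. The rest have $v_0\geq2$. They lie within an angle $\pi/4$ of $(1,0,0,0)$, so no two of them are adjacent. Hence $J$ is obtained from a tetrahedron by coning off some faces and adding isolated points.

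\smallskip
By \eqref{sign:eqn}, we get $L^+$ from $K$ by deleting the horizontal vertices where $q<0$. Each $I_j$ contains two vertices of the form $(0,a,b,0)$ and $(0,a,0,c)$, and one of them is deleted by \eqref{q:eqn}. So $I_j\cap L^+$ is a proper subcomplex of a 2-sphere, and collapses to a graph. By (ii), the complex $L^+$ is obtained from the disjoint union of $J$ and the four complexes $I_j\cap L^+$ by adding edges. The proposition follows.
\end{proof}

By Propositions \ref{height:prop} and \ref{link:prop}, Theorem \ref{criterion:teo} applies to $D$, and a finite cover of $D$ has a perfect circle-valued Morse function. Together with Proposition \ref{W:prop}, this proves Theorem \ref{main:teo}.

\begin{rem}[Why a cubic]
A generic linear form alone would not work. Let $v\in R$ be the vector where it is largest. If $u$ is adjacent to $v$, the reflection of $v$ in $u^\perp$ is $v+\psi u\in R$, so the form is negative on $u$. Thus $v$ would be isolated in the ascending link, whereas the links must be connected, as we saw in the proof of Lemma \ref{ball:lemma}.
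\end{rem}

\subsubsection{Removing the cover}
We use a theorem of Cohen \cite{Co}: if there is a PL surjection between closed PL manifolds with collapsible point inverses, then the manifolds are PL homeomorphic.

\begin{proof}[Proof of Theorem \ref{Davis:teo}]
In the proof of Theorem \ref{criterion:teo}, take $\tau$ to be the generator of the deck group that raises the heights. Since $D$ has one vertex, $\tau N_{\leq0}$ is the union of $N_{\leq0}$ and a single tile $T$. The hypersurfaces $F$ and $\tau F$ may now overlap, but
$$C'=\big(F\times[0,1]\big)\cup_{\partial_-T}T$$
is still a cobordism from $F\times0$ to a copy of $\tau F$, and it satisfies \eqref{handles:eqn}. By gluing its ends via $\tau$ and smoothing we get a closed manifold $D'$ with a perfect circle-valued Morse function.

Projecting $F\times[0,1]$ onto $F$ gives a PL surjection $D'\to D$. For $x\in N$, the integers $n$ with $x\in\tau^nF$ form a finite, possibly empty, interval. The point inverse of the image of $x$ in $D$ is accordingly a point or an arc, made of one segment for each such $n$. So $D'$ and $D$ are PL homeomorphic, and hence diffeomorphic by (C).
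\end{proof}

\section{Related results and open questions} \label{related:section}

Theorem \ref{criterion:teo} is a variant of the criterion of Battista and Martelli \cite{BM}, which concerns cube complexes whose links collapse to connected graphs. The passage from such links to 2-handles, the use of smoothing theory, and the condition on opposite facets at the cusps are due to them. So is the cusped example: they treat all the integral cohomology classes of $W$, and ours is one of these. Ascending and descending links come from \cite{BB}, and the height function of Section \ref{W:subsection} is a weighted form of the states and moves of \cite{JNW}. Ordering cells by a linear function on the dual is the idea behind the shellings of Bruggesser and Mani \cite{BrM}, and (H3) is modelled on the good orientations of Kalai \cite{Ka}. The realisation \eqref{adjacent:eqn} of the 600-cell is the classical star polytope $\{3,3,\frac52\}$, see \cite{Cox}.

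For the right-angled 120-cell, a system of connected links was found by hand in \cite{JNW}, and Ma and Zheng \cite{MZ} deduced from the resulting splitting of $S^3$ that their second homology vanishes. These properties alone do not give handlebodies, since they also hold for knot exteriors. The proof of Lemma \ref{ball:lemma} starts by running their argument backwards. In higher dimensions, some cusped hyperbolic 5-manifolds are known to fiber \cite{IMM}, and perfect circle-valued Morse functions exist on some hyperbolic 6-manifolds \cite{IM}.

We have used only a small open cone of classes in $H^1(D;\matZ)\cong\matZ^{24}$, a group computed in \cite{RTD}.

\begin{quest}
Which classes in $H^1(D;\matZ)$ are represented by perfect circle-valued Morse functions, and what are their simplest regular fibers?
\end{quest}

\end{document}
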